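# Closed Gray four-manifolds with double Ricci eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to finite covers, the closed Gray four-manifolds whose Ricci tensor is not parallel and has eigenvalues of even multiplicity. No complex structure, symmetry or topological condition is assumed. This completes Jelonek's classification of compact bi-Hermitian Gray surfaces and extends it to all compact Hermitian Gray surfaces with $J$-invariant Ricci tensor. The list also contains an explicit two-parameter family of Gray metrics of cohomogeneity two on $S^4$.

## 1. Introduction

Manifolds are smooth and connected. A Riemannian four-manifold is a *Gray manifold* (an $\mathcal{AC}^\perp$-manifold [G]) if
$$(\nabla_X\mathrm{Ric})(X,X)=\tfrac13X(\mathrm{Scal})\,g(X,X),$$
that is, if $\mathrm{Ric}-\frac13\mathrm{Scal}\,g$ is a Killing tensor. We call Ric *paired* at a point if its eigenvalues there are $\lambda_1,\lambda_1,\lambda_2,\lambda_2$, possibly with $\lambda_1=\lambda_2$. This holds whenever Ric commutes with an orthogonal almost complex structure. A Gray manifold is *bi-Hermitian* if Ric commutes with two oppositely oriented orthogonal complex structures.

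### Previous results

- Compact Kähler Gray surfaces were classified by Apostolov, Calderbank and Gauduchon [ACG1]; see also [J1, J2].
- Jelonek [J3] constructed bi-Hermitian Gray metrics on all Hirzebruch surfaces $F_k$.
- In [J4] he showed that compact bi-Hermitian Gray surfaces with nonconstant scalar curvature and *even $b_1$* are ruled, and he classified those of *positive genus*. In genus zero, and on $\mathbb{CP}^2$, his results *assume cohomogeneity one*.
- The sequel [J5] treats all even dimensions. It assumes that the metric is conformally Kähler and that a Ricci eigendistribution is a totally geodesic foliation.
- The relevant local geometry was developed in [ACG2] and by Gauduchon and Moroianu [GM]. The latter also deform the round $S^4$ through metrics carrying Killing 2-forms, without imposing Gray's condition.

We remove all these extra hypotheses in dimension four.

### The models

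**(S)** Let $\sigma=\pm1$ and $a\ge b\ge0$, with $a>0$ and $1+\sigma a^2>0$. On the unit sphere $S^4\subset\mathbb R\oplus\mathbb C\oplus\mathbb C$, with points $\zeta=(\zeta_0,\zeta_1,\zeta_2)$, put
$$H=\mathrm{diag}(1,\,1+\sigma a^2,\,1+\sigma b^2),\qquad Z=(0,ia\zeta_1,ib\zeta_2).$$
Identify covectors with vectors $\xi\perp\zeta$ by the Euclidean product, and define $g$ by
$$g^{-1}(\xi,\xi)=\langle H\xi,\xi\rangle+\sigma\frac{\langle Z,\xi\rangle^2}{\langle H^{-1}\zeta,\zeta\rangle}.\tag{1}$$

The next three families are completions of
$$g=\frac{dz^2}{G(z)}+G(z)\,\theta^2+|z^2-n^2|\,h,\qquad d\theta=2n\,\omega_h,\qquad n\in\{0,1\}.\tag{2}$$
Here $z_1<z<z_2$, and $\theta$ is a connection form on a principal circle bundle over a closed oriented surface $(\Sigma,h)$ of constant curvature $\kappa$, with area form $\omega_h$. If $n=1$, the bundle has degree $k=\mathrm{Area}(\Sigma)/\pi\ge1$ up to sign, and $\kappa=2\chi(\Sigma)/k$. We write
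$$s=z_1+z_2,\qquad p=z_1z_2,\qquad d=z_2-z_1,\qquad q=(z-z_1)(z-z_2).$$

**(C)** On $\mathbb{CP}^2$: take $n=k=1$ and $\Sigma=S^2$. Let $z$ run between $1$ and $r\in(\eta,1)\cup(1,\infty)$, where $\eta\approx-0.8245$ is the real root of $r^3+5r^2+75r+59$. Set
$$G=\frac{(1-z)(z-r)Q_r(z)}{|1-r|(1+r)(4+r)(1+z)},\qquad Q_r=z^3+(2+r)z^2+(5+6r)z+8+13r+4r^2.$$

**(R1)** On ruled surfaces of any genus: take $n=1$, any $k\ge1$, and $z_2=-z_1=r\in(0,1)$ with
$$\kappa r^3(5-r^2)<15-10r^2+3r^4.\tag{3}$$
This is automatic for $\kappa\le2$, so it is a restriction only on $F_1$. Set
$$G=\frac{(r^2-z^2)(1-z^2)}{r(1-r^2)}\left[1-\frac{(4+\kappa r)\,t\,(5+r^2-2t)}{15+10r^2-r^4}\right],\qquad t=\frac{r^2-z^2}{1-z^2}.$$
We omit the Einstein case $\kappa r(3+r^2)=3+6r^2-r^4$, which is Page's metric.

**(R2)** On $S^2\times S^2$, $F_1$ and $F_2$: take $\Sigma=S^2$ and $s>0$. Put
$$L=d^2+5(p-n^2),\qquad E=5(p-n^2)^2+d^2(2p+3n^2),$$
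$$G=-\frac qd\left[2+\frac{q\,(z^2+2sz+5n^2)}{L\,(z^2-n^2)}\right],\qquad \kappa=\frac{E}{d|L|}.$$
Either $n=0$ and $z_1>0$; or $n=1$, the interval $[z_1,z_2]$ lies in $(-1,1)$ or in $(1,\infty)$, and $4d|L|=kE$ with $k\in\{1,2\}$.

**(K)** The weakly self-dual Calabi extremal Kähler metric on $F_1$ [ACG1, J2].

### Results

**Theorem.** *Let $(M,g)$ be a closed Gray four-manifold with $\nabla\mathrm{Ric}\not\equiv0$ whose Ricci tensor is paired on some nonempty open set. Then a finite cover of $(M,g)$ is homothetic to one of the models* (S), (C), (R1), (R2), (K).

*Conversely, every model is a smooth closed Gray manifold with paired, non-parallel Ricci tensor. The metrics* (S) *with $a>b>0$ have cohomogeneity two and are pairwise non-homothetic.*

**Corollary.** *A compact Hermitian Gray surface with $J$-invariant, non-parallel Ricci tensor is itself homothetic to one of* (C), (R1), (R2), (K). *It is bi-Hermitian exactly in the last three cases. In particular, $b_1$ is even and the metric has local cohomogeneity one.*

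The families (C), (R1), (R2), (K) are due to the authors cited above, although the exceptional families on $F_1$ and $F_2$ are only mentioned in [J4]. What is new is the completeness of the list and, to my knowledge, the Gray metrics of cohomogeneity two in (S).

### Facts used

We identify vectors with 1-forms, and 2-forms with skew endomorphisms. A Hermitian surface has fundamental form $\omega$ and Lee form $\vartheta$, where $d\omega=\vartheta\wedge\omega$.

**(F1)** If Ric is $J$-invariant, then $d\vartheta$ is anti-self-dual. This is a local statement ([AG]; [ACG2, §1.2]).

**(F2)** If $f^{-2}g$ is Kähler and $K=J\nabla f$, then $\nabla_X(f\omega)=2(X\wedge K)^+$ [GM, §2]. If also $\mathrm{Ric}_g$ is $J$-invariant, then $K$ is Killing [ACG2, Prop. 4].

**(F3)** A Kähler surface is Gray if and only if $\delta W^-=0$ [J1]. A compact one with non-parallel Ricci tensor is homothetic to (K) [ACG1, Thm. 5].

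**(F4)** On a simply connected analytic manifold, local parallel sections of an analytic linear connection extend globally. Complete, simply connected, analytic Riemannian manifolds with isometric open subsets are isometric [KN, II.10 and VI.6].

## 2. A global 2-form

**Lemma 1.** *Gray metrics are analytic in harmonic coordinates.*

*Proof.* Put $T=\mathrm{Ric}-\frac13\mathrm{Scal}\,g$ and let $\delta^*$ be the symmetrized covariant derivative. Then
$$\mathrm{Ric}(g)=T-(\mathrm{tr}_gT)g,\qquad \delta\delta^*T=0.$$
In harmonic coordinates this is an analytic quasilinear second-order system for $(g,T)$. Its principal symbol is block triangular. The diagonal blocks are the symbols of a Laplacian and of $\delta\delta^*$, and the latter is invertible because $\delta^*$ has injective symbol. So the system is elliptic, and Morrey's theorem [M] applies, as in [DK]. ∎

From now on $(M,g)$ satisfies the hypotheses of the Theorem. By analyticity, the trace-free Ricci tensor $\mathrm{Ric}_0$ is nonzero on a dense set.

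Take a ball on which Ric is paired with $\lambda_1\neq\lambda_2$. Let $D_1,D_2$ be the eigenplanes and $\omega_1,\omega_2$ their area forms. Let $J_\pm$ correspond to $\omega_\pm=\omega_1\pm\omega_2$, and put $\nu=|\lambda_1-\lambda_2|$.

Let $\tau_i$ be the eigenvalue of $T$ on $D_i$. The Killing equation gives $d\tau_i|_{D_i}=0$. For a unit field $X\in D_i$ and a field $Y\in D_j$, $j\ne i$, it also gives $Y\tau_i+2(\tau_i-\tau_j)g(\nabla_XX,Y)=0$. Hence
$$\mathcal L_Y(g/\nu)=0\quad\text{on }D_i\times D_i\qquad(Y\in D_j,\ j\ne i).\tag{4}$$

**Lemma 2.** *There are positive functions $f_\pm$ with $f_+f_-=\nu$ such that $(f_\pm^{-2}g,J_\pm)$ are Kähler. The Killing fields $K_\pm=J_\pm\nabla f_\pm$ satisfy $K_+\wedge K_-=0$.*

*Proof.* The first part follows [J1, J4]. If $Z_i\in D_i\otimes\mathbb C$ are null fields, then (4) gives $g([Z_1,Z_2],Z_i)=0$. So $[Z_1,Z_2]\in\mathrm{span}(Z_1,Z_2)$, and $J_\pm$ are integrable.

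We have
$$2d\omega_1=(\vartheta_++\vartheta_-)\wedge\omega_1+(\vartheta_+-\vartheta_-)\wedge\omega_2 .$$
Evaluate this on $D_2\times D_1\times D_1$, and do the same with the indices exchanged. By (4) we get $\vartheta_++\vartheta_-=2\,d\log\nu$. By (F1), $d\vartheta_+=-d\vartheta_-$ is both self-dual and anti-self-dual, hence zero. Thus $\vartheta_\pm=2\,d\log f_\pm$ with $f_+f_-=\nu$, and $K_\pm$ are Killing by (F2).

Put $\psi_\pm=f_\pm\omega_\pm$. Killing fields preserve $\omega_\pm$ and $\nu$, and $K_\pm f_\pm=0$. So both $K_+$ and $K_-$ preserve both $\psi_+$ and $\psi_-$. Moreover
$$d\psi_\pm=3\,df_\pm\wedge\omega_\pm=\mp3\,\iota_{K_\pm}\mathrm{vol},$$
$$\iota_{K_+}\psi_-+\iota_{K_-}\psi_+=J_+J_-\nabla\nu=\pm\, d(\tau_1+\tau_2).$$
The last equality holds because $\nu=|\tau_1-\tau_2|$, $\nabla\tau_1\in D_2$ and $\nabla\tau_2\in D_1$. Applying $d$ and Cartan's formula gives
$$0=\iota_{K_+}d\psi_-+\iota_{K_-}d\psi_+=6\,\iota_{K_+}\iota_{K_-}\mathrm{vol}.\qquad∎$$

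**Proposition 3.** *After passing to a finite cover, either $(M,g)$ is homothetic to* (K), *or $M$ is oriented and carries a 2-form $\psi$ and a Killing field $K\not\equiv0$ such that*
$$\nabla_X\psi=X\wedge K,\qquad \mathrm{Ric}_0=-\tfrac\mu2\,\psi_+\circ\psi_-,\qquad\text{where }\psi_\pm=\psi\pm*\psi,\tag{5}$$
*for a constant $\mu\neq0$. In the second case $M_0=\{\mathrm{Ric}_0\ne0\}$ is connected and dense, and $\psi$ is unique up to a constant factor.*

*Proof.* Suppose $K_+$ or $K_-$ vanishes on the ball. Then the corresponding complex structure is parallel. It extends to the universal cover $\widetilde M$, where it commutes with Ric by analyticity. At a point where $\mathrm{Ric}_0\ne0$, only four orthogonal complex structures commute with Ric. So this one descends to a finite cover of $M$, and (F3) applies.

Otherwise $K_-=cK_+$ on a smaller ball, for a nowhere zero function $c$. Both fields are Killing, so $c$ is constant. By (F2), the form $\psi=\frac12(\psi_++c^{-1}\psi_-)$ satisfies (5) with $K=K_+$. From now on $\psi_\pm$ are as in (5), and we write $\psi_\pm=f_\pm\omega_\pm$ with $f_\pm>0$ wherever they are nonzero.

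The first equation in (5), together with the curvature formula for $\nabla^2K$, says that $(\psi,K,\nabla K)$ is parallel for an analytic connection. So these objects extend to $\widetilde M$, and (5) holds there.

The zero set of $K$ consists of submanifolds of codimension at least two. Where $K\neq0$, the maps $X\mapsto(X\wedge K)^\pm$ are onto, so the zero sets of $\psi_\pm$ are curves there. Hence $\widetilde M_0$ is connected and dense.

On $\widetilde M_0$ the forms $\omega_\pm$ are determined by Ric up to sign, and the Kähler conformal factors $f_\pm$ are determined up to constants. So any other solution of (5) has components $c_\pm\psi_\pm$ with constants $c_\pm$. Its Killing field is $c_+K=c_-K$, so $c_+=c_-$. This proves uniqueness.

An orientation-preserving deck transformation preserves $\psi_+\circ\psi_-$, so it sends $\psi$ to $\pm\psi$. Thus $\psi$ descends to a cover of degree at most four. ∎

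We now work in the second case, on that cover. Define continuous functions
$$x=\tfrac12(f_++f_-),\qquad y=\tfrac12(f_+-f_-).$$
They are analytic on $M_0=\{x>|y|\}$. Reversing the orientation replaces $y$ by $-y$.

On $M_0$ put $J=J_+$ and label the eigenplanes so that $\omega_\pm=\omega_1\pm\omega_2$. Then $\psi=x\omega_1+y\omega_2$ and $\lambda_1-\lambda_2=\mu(x^2-y^2)$. Pairing (5) with $\omega_1$ and $\omega_2$ gives
$$\nabla x\in D_1,\qquad\nabla y\in D_2,\qquad K=J\nabla x+J\nabla y.$$

Since $\iota_X\nabla_X{*\psi}=0$, the endomorphism $S=-(*\psi)^2$ is a Killing tensor. It equals $y^2$ on $D_1$ and $x^2$ on $D_2$. The Killing tensor $T+\mu S$ is pointwise a multiple of the identity, hence a constant multiple. Therefore, for a constant $\Lambda$,
$$\lambda_1=\mu(2x^2+y^2)+\Lambda,\qquad\lambda_2=\mu(x^2+2y^2)+\Lambda.\tag{6}$$
Conversely, if $S$ is Killing and (6) holds, then $T=-\mu S-\frac\Lambda3\mathrm{Id}$, so $g$ is Gray.

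Finally, $K'=SK$ is a Killing field commuting with $K$, by the argument of [J4, Lemma B]. Indeed, $\nabla_KS=0=\mathcal L_KS$, so $S$ commutes with $\nabla K$, and
$$g(\nabla_XK',X)=-\tfrac12g((\nabla_KS)X,X)+g(S\nabla_XK,X)=0.$$

## 3. Local forms

The two normal forms below are known; see [C, ACG2, GM]. We recall their derivation and then impose (6).

By (4), the function $(x^2-y^2)|dx|^2$ is constant along $D_2$. It is also $K$-invariant, so where $dx\ne0$ it is locally a function $A(x)$. Likewise $(x^2-y^2)|dy|^2=B(y)$ where $dy\neq0$.

### Both $x$ and $y$ nonconstant

Put $\Delta=x^2-y^2$. Near a generic point, $K,K',JK,JK'$ form a commuting frame. So there are coordinates $(x,y,t_1,t_2)$ with $K=\partial_{t_1}$ and $K'=\partial_{t_2}$ in which
$$g=\Delta\Big(\frac{dx^2}{A}+\frac{dy^2}{B}\Big)+\frac A\Delta(dt_1+y^2dt_2)^2+\frac B\Delta(dt_1+x^2dt_2)^2.\tag{7}$$
For arbitrary $A$ and $B$, the tensor $S$ is Killing for (7), and Ric is scalar on $D_1$ and on $D_2$ [GM, §§2, 4]. Differentiation gives
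$$dK=W_x\,\omega_1+W_y\,\omega_2,\qquad W=|K|^2=(A+B)/\Delta.\tag{8}$$
Bochner's formula $2\,\mathrm{Ric}(K)=d^*dK$ then yields (cf. [GM, Prop. 4.1])
$$\lambda_1=-\frac{A''}{2\Delta}+\frac{U}{\Delta^2},\qquad\lambda_2=-\frac{B''}{2\Delta}-\frac{U}{\Delta^2},\qquad U=xA'-A+yB'-B.$$

**Lemma 4.** *The metric* (7) *satisfies* (6) *with $\mu\ne0$ if and only if*
$$A(x)=P(x^2)+mx,\qquad B(y)=-P(y^2)-m'y\tag{9}$$
*for a polynomial $P$ of degree three and constants $m,m'$.*

*Proof.* Adding the two equations (6) gives $A''+B''=-6\mu(x^4-y^4)-4\Lambda(x^2-y^2)$. Separating variables gives (9), with $P(w)=-\frac\mu5w^3-\frac\Lambda3w^2+\cdots$, up to an additive constant $e$ in $B$. Substitution gives $\lambda_1=\mu(2x^2+y^2)+\Lambda-e/\Delta^2$. So (6) holds exactly when $e=0$. ∎

### One of $x,y$ constant

They are not both constant, because $K\not\equiv0$. Call the nonconstant one $z$ and its eigenplane $D$. Let $n$ be the absolute value of the other. After rescaling $\psi$ we have $n\in\{0,1\}$. In this case put
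$$\Delta=z^2-n^2,\qquad\varepsilon=\mathrm{sign}\,\Delta,\qquad G(z)=|dz|^2=|K|^2,\qquad\theta=g(K,\cdot)/G.$$

Work on $M_0\cap\{dz\ne0\}$. The distribution $D=\mathrm{span}(K,JK)$ is integrable. By (4), $h=|\Delta|^{-1}g|_{D^\perp}$ descends to the local leaf space. The holomorphic fields $K$ and $JK$ preserve $dz/G$, hence $\theta$, so $d\theta$ descends too.

Now $\psi=z\,dz\wedge\theta\pm n|\Delta|\omega_h$ is closed. This gives $d\theta=2n\omega_h$ for a suitable orientation of the leaf space. So $g$ has the local form (2), where the curvature $\kappa$ of $h$ is not yet known to be constant.

For any metric of the form (2), $S$ is Killing, because $\Delta^2h(\dot\gamma,\dot\gamma)$ is constant along geodesics $\gamma$. Put $F=\Delta G$. The standard Ricci formulas ([J4, §3]) show that Ric is scalar on $D$ and on $D^\perp$, with eigenvalues
$$\lambda_D=-\frac{F''}{2\Delta}+\frac{zF'-F}{\Delta^2},\qquad\lambda_{D^\perp}=\frac{\varepsilon\kappa}{\Delta}-\frac{zF'-F}{\Delta^2}.$$

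**Lemma 5.** *Such a metric satisfies* (6) *with $\mu\neq0$ if and only if $F=P(z^2)+mz$, where $\deg P=3$ and*
$$P(n^2)=2n^2P'(n^2),\qquad\varepsilon\kappa=P'(n^2)+2n^2P''(n^2).\tag{10}$$

*Proof.* The equation $\lambda_{D^\perp}=\mu(z^2+2n^2)+\Lambda$ says that $\kappa$ is constant and
$$zF'-F=\varepsilon\kappa\Delta-(\Lambda+3\mu n^2)\Delta^2-\mu\Delta^3.\tag{11}$$
Differentiating (11) gives the other equation, $\lambda_D=\mu(2z^2+n^2)+\Lambda$. The solutions of (11) have the form $P(z^2)+mz$, and then $zF'-F=2wP'(w)-P(w)$ with $w=z^2$. Expanding at $w=n^2$ gives (10). ∎

### Passing to $M_0$

By analyticity, the identities $\Delta|dx|^2=A(x)$ and $\Delta|dy|^2=B(y)$, or $\Delta|dz|^2=F(z)$, hold on all of $M_0$.

**Observation 6.** *$A$ has no multiple root in $x(M_0)$. The same holds for $(B,y)$ and $(F,z)$.*

Indeed, near a multiple root $x_0$ we would have $|dx|\le C|x-x_0|$ locally on $M_0$. By Gronwall's inequality, $\{x=x_0\}$ would be open and closed in $M_0$, so $x$ would be constant.

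Both global arguments use the following computation. We keep the notation $s,p,d,q$ and put $u=p+n^2$, so that $u^2-s^2n^2=(z_1^2-n^2)(z_2^2-n^2)$.

**Lemma 7.** *Let $z_i^2\ne n^2$. Consider polynomials $F=P(z^2)+mz$, $\deg P\le3$, for which $G=F/(z^2-n^2)$ satisfies $G(z_i)=0$ and $G'(z_1)=-G'(z_2)=cd$. They are exactly*
$$F=-cq\,(z^2-n^2)-q^2\big(\alpha(z^2-n^2)+2\alpha sz+\delta\big),\qquad s\,\big(c-2\alpha(s^2+u)+2\delta\big)=0.$$
*For these,*
$$\begin{aligned}P(n^2)&=4\alpha s^2n^2u-(u^2+s^2n^2)\delta,\\ P'(n^2)&=-cu-(2u+s^2)\delta+\alpha(4s^2u+3s^2n^2-u^2),\\ P''(n^2)&=-2c-2\delta+\alpha(6s^2-4u).\end{aligned}$$
*If $s\neq0$, the last two become $P'(n^2)=\alpha(2us^2-3u^2+3s^2n^2)-s^2\delta$ and $P''(n^2)=\alpha(2s^2-8u)+2\delta$.*

*Proof.* The boundary conditions say that $q^2$ divides $F+cq(z^2-n^2)$. The vanishing of the coefficients of $z^5$ and $z^3$ gives the stated form and relation. The even part of $F$ is
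$$P(w)=-c(w+p)(w-n^2)-\big((w+p)^2+s^2w\big)\big(\alpha(w-n^2)+\delta\big)+4\alpha s^2w(w+p).$$
Now evaluate $P$ and its derivatives at $w=n^2$. ∎

## 4. The metrics on $S^4$

The tensor (1) is analytic, and it is clearly positive definite if $\sigma=1$. If $\sigma=-1$, positivity follows from
$$\langle Z,\xi\rangle^2\le\langle H\xi,\xi\rangle\langle H^{-1}Z,Z\rangle,\qquad\langle H^{-1}Z,Z\rangle=\langle H^{-1}\zeta,\zeta\rangle-1.$$

**Proposition 8.** *For $a>b>0$, the metric* (1) *is, on a dense open set, locally of the form* (7), (9) *with $m=m'=0$ and*
$$P(w)=(a^2-w)(w-b^2)(1+\sigma w).\tag{12}$$

*Proof.* Write $\zeta=(r_0,r_1e^{i\phi_1},r_2e^{i\phi_2})$ and $(d_0,d_1,d_2)=(0,a^2,b^2)$. On the sphere $\sum r_i^2=1$ use sphero-conal coordinates:
$$r_i^2=\frac{(d_i-x^2)(d_i-y^2)}{\prod_{j\ne i}(d_i-d_j)},\qquad0<y<b<x<a.$$
With $P_0(w)=(a^2-w)(w-b^2)$, the round cometric of this 2-sphere is
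$$\big(P_0(x^2)\partial_x^2-P_0(y^2)\partial_y^2\big)/\Delta.$$
The coordinate directions are eigenvectors of the tangential part of $\mathrm{diag}(d_i)$, with eigenvalues $x^2$ and $y^2$. So the $(x,y)$-block of (1) is $\big(P(x^2)\partial_x^2-P(y^2)\partial_y^2\big)/\Delta$, as required. There are no mixed terms with the angles.

Define linear coordinates $t_1,t_2$ in the angles by
$$V_w:=w\partial_{t_1}-\partial_{t_2}=a(1+\sigma a^2)(w-b^2)\,\partial_{\phi_1}+b(1+\sigma b^2)(w-a^2)\,\partial_{\phi_2}.$$
The angular block of the cometric of (7) is
$$\frac1\Delta\left(\frac{V_{x^2}^2}{P(x^2)}-\frac{V_{y^2}^2}{P(y^2)}\right)=-\sum_{P(e)=0}\frac{V_e^2}{P'(e)(x^2-e)(y^2-e)},$$
by partial fractions. The roots $e=d_1,d_2$ contribute $(1+\sigma d_i)\,\partial_{\phi_i}^2/r_i^2$. The root $e=-\sigma$ contributes
$$\frac{\sigma(1+\sigma a^2)(1+\sigma b^2)}{(1+\sigma x^2)(1+\sigma y^2)}\,Z^2=\frac{\sigma Z^2}{\langle H^{-1}\zeta,\zeta\rangle}.$$
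The sum is the angular block of (1). ∎

By Lemma 4 and continuity, these metrics are Gray with paired Ricci tensor. They are invariant under the 2-torus, and the eigenvalues (6) are functionally independent, so the cohomogeneity is two. Since $\psi$ is unique up to scale, the homothety class determines $P$ up to $P(w)\mapsto c_1P(c_2w)$ with $c_i>0$. Hence it determines $(\sigma,a,b)$.

In the two boundary cases, put $c=\sigma a^2$. Substitution in (1) gives the local form (2) with
$$G=(1-z^2)(1+cz^2)\tag{13}$$
and the following data.

- If $b=0$: $z^2=1-|\zeta_1|^2$, $n=0$, $\kappa=1$ and $\theta=d\phi_1/(1+c)$.
- If $b=a$: $z=\zeta_0$, $n=1$, $\kappa=4(1+c)$, and $(1+c)\theta$ is the Hopf connection form.

Both satisfy the conditions of Lemma 5. This proves all assertions about (S).

## 5. If $x$ and $y$ are nonconstant, the universal cover is $S^4$

Let $x(M)=[a_1,a_2]$ and $y(M)=[b_1,b_2]$. The polynomials $A$ and $B$ are nonnegative on these intervals. By Observation 6 they are positive in the interiors.

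### The image of $(x,y)$

Take a point of $M_0$ with $a_1<x<a_2$ and $y=y_0$. Such points are dense. The flow of $\nabla x/|dx|^2$ preserves $y$. By compactness, along the flow line $x$ takes all values in $(\max(a_1,|y_0|),a_2)$.

If $|y_0|>a_1$, then $|K|^2\ge A(x)/(x^2-y_0^2)\to\infty$ as $x\to|y_0|$, which is impossible. Hence $a_1\ge\max_j|b_j|$, and the image of $(x,y)$ is the whole rectangle $[a_1,a_2]\times[b_1,b_2]$.

Points over the open edges lie in $M_0$ and are extrema of $x$ or $y$. So the $a_i$ are roots of $A$ and the $b_j$ are roots of $B$. All are simple by Observation 6.

### The lattice

Call a corner $(a,b)$ of the rectangle *regular* if $a>|b|$. Put $V_w=wK-K'$ and
$$\Gamma=\{V\in\mathrm{span}_{\mathbb R}(K,K'):\ \exp(2\pi V)=\mathrm{id}\}.$$
At a point over a regular corner, $K$ and $K'$ vanish and $\nabla V_w=(w-S)\nabla K$. By (8), $V_w$ rotates $D_1$ and $D_2$ with speeds
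$$\frac{(w-b^2)A'(a)}{2(a^2-b^2)}\qquad\text{and}\qquad\frac{(w-a^2)B'(b)}{2(a^2-b^2)}.$$
An isometry is determined by its 1-jet at a point. So $\Gamma$ is a lattice with basis
$$X_a=\frac{2V_{a^2}}{|A'(a)|},\qquad Y_b=\frac{2V_{b^2}}{|B'(b)|}.$$
Normalize the determinant by $\det(V_w,V_{w'})=w-w'$. Then
$$\det(X_a,Y_b)=\frac{4(a^2-b^2)}{|A'(a)B'(b)|}\quad\text{has the same value at all regular corners.}\tag{14}$$

A corner can fail to be regular only if $a_1=b_2$ or $a_1=-b_1$. There are three cases.

### Case 1: all corners are regular

By (14), the nonzero vector $X_{a_1}-X_{a_2}$ is parallel to both $Y_{b_1}$ and $Y_{b_2}$. Hence $b_1=-b_2$. Rescale $\psi$ so that $b_2=1$. Then $m'=0$, $P(1)=0$ and $|B'(1)|=2P'(1)$. Also
$$X_{a_1}-X_{a_2}=kY_1\qquad\text{for some }k\in\mathbb Z.$$

Write $V_w=V_1+(w-1)K$. Comparing coefficients of $K$ shows that $|A'(a_i)|/(a_i^2-1)$ is independent of $i$. So Lemma 7 applies to $F=A$, with $z_i=a_i$, $n=1$ and some $c>0$. Comparing coefficients of $V_1$ gives
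$$k=\frac{2P'(1)\,s}{c\,(u^2-s^2)}>0.$$
Here $u>s>2$, since $u-s=(a_1-1)(a_2-1)$.

Put $N=u^2+s^2$ and $\Theta=s^2u^2+s^4+u^3-3s^2u$. We have $\Theta>0$ because $u^2-3u+s^2>0$. The equation $P(1)=0$ gives $\delta=4\alpha s^2u/N$. Lemma 7 then gives
$$c=\frac{2\alpha\Theta}{N},\qquad P'(1)=\frac{\alpha(u^2-s^2)(2us^2-3N)}{N},\qquad k=\frac{s(2us^2-3N)}{\Theta}.$$
But
$$\Theta-s(2us^2-3N)=s^2(u-s)^2+3su(u-s)+u^3+3s^3>0.$$
So $0<k<1$, a contradiction.

### Case 2: exactly one corner is not regular

After reversing the orientation if necessary, put $a=a_2$, $b=a_1=b_2$ and $c=b_1$, with $a>b>|c|$. From $A(b)=B(b)=0$ we get $m=m'$, so $B=-A$ as polynomials.

The signs of $A'$ at $a,b,c$ are $-,+,-$. Thus (14), applied to the three regular corners, gives a constant $C>0$ with
$$A'(r)=-C(r^2-r'^2)(r^2-r''^2)\qquad\text{whenever }\{r,r',r''\}=\{a,b,c\}.$$
Let $\Pi=(z-a)(z-b)(z-c)=z^3-e_1z^2+e_2z-e_3$. Since $(r+r')(r+r'')=r^2+e_2$, we obtain
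$$A=l\,\Pi^2-C\,(z^2+e_2)\,\Pi,\qquad l\ne0.$$
The coefficient of $z^5$ vanishes, so $C=-2le_1$. The coefficient of $z^3$ is then
$$2l(e_1e_2-e_3)=2l(a+b)(a+c)(b+c)\neq0.$$
This contradicts (9).

### Case 3: $a_1=b_2=-b_1$

Put $b=a_1$ and $a=a_2$. The equations $B(\pm b)=A(b)=A(a)=0$ give $m=m'=0$ and
$$P(w)=(a^2-w)(w-b^2)(c_0+c_1w),\qquad c_1\neq0.$$
The positivity of $A$ and $B$ and the simplicity of their roots give $c_0+c_1w>0$ on $[0,a^2]$. Rescaling $g$ and $\psi$ brings $P$ to the form (12). By Proposition 8 and (F4), the universal cover is a model (S).

## 6. If $x$ or $y$ is constant

Let $z(M)=[z_1,z_2]$. Either $z_1\ge n$ and $\varepsilon=1$, or $n=1$, $[z_1,z_2]\subset[-1,1]$ and $\varepsilon=-1$. In the latter case we may assume $s\ge0$. By Observation 6, $G>0$ on $(z_1,z_2)$.

Since $dK=G'dz\wedge\theta+2nG\omega_h$, the skew endomorphism $\nabla K$ has rotation speeds
$$|G'|/2\qquad\text{and}\qquad nG/|\Delta|.\tag{15}$$
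Call an endpoint *regular* if $z_i^2\ne n^2$. A regular endpoint is a simple zero of $G$, because it is an extreme value of $z$ attained in $M_0$.

### The case $n=0=z_1$

Boundedness of $G=|K|^2$ and (10) give $m=0$. So $G$ is an even quartic with $G(0)=\kappa$. If $G(0)=0$, then by (15) both $K$ and $\nabla K$ vanish where $z=0$, which is impossible.

After rescaling $g$ and $\psi$, the function $G$ is therefore (13), with $c>-1$, $c\ne0$ and $\kappa=1$. By (F4), the universal cover is (S) with $b=0$.

### The boundary condition in all other cases

Suppose $n=1$ and $z_i=\pm1$. Boundedness of $G$ gives $F(z_i)=0$, and (11) gives $F'(z_i)=0$. So $G(z_i)=0$, and both speeds (15) tend to $|G'(z_i)|/2$. This number is nonzero because $K\not\equiv0$. Differentiating (11) also gives $\kappa=2|G'(z_i)|$.

Thus, at an endpoint of either type, $K$ vanishes, and its flow has minimal period $4\pi/|G'(z_i)|$. The two periods must agree. After a homothety,
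$$G(z_1)=G(z_2)=0,\qquad G'(z_1)=2,\qquad G'(z_2)=-2.\tag{16}$$

Conversely, suppose (16) holds, and let $\varrho=\big|\int_{z_i}^z G^{-1/2}dz\big|$. Then $z$ is a smooth even function of $\varrho$, with $|z-z_i|=\varrho^2/2+O(\varrho^4)$ and $G=\varrho^2+O(\varrho^4)$. So (2) closes up smoothly over a copy of $\Sigma$ at a regular endpoint. At $z_i=n=1$, with the Hopf bundle and $\kappa=4$, it closes up smoothly at a point.

It therefore remains to solve (10) and (16) with $G>0$. The computations below are reversible, so they also prove that the models exist.

### No regular endpoint

Here $(z^2-1)^2$ divides $F$, so $m=0$. Up to a homothety, $G$ is (13), with $c>-1$, $c\ne0$ and $\kappa=4(1+c)$. The universal cover is (S) with $a=b$.

### Exactly one regular endpoint

The endpoints are $1$ and some $r>-1$, and $\kappa=4$. Write $F=(z-1)^2(z-r)Q$. The absence of $z^5$ and $z^3$ means that $Q$ is proportional to
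$$z^3+(2+r)z^2+\beta z+(2+r)\beta-2(1+r)^2$$
for some $\beta$. The condition $G'(1)=-G'(r)$ reads $Q(1)/2=Q(r)/(1+r)$, which gives $\beta=5+6r$. So $G$ is as in (C).

It remains to decide when $Q_r>0$ between $r$ and $1$. This is clear for $r>1$. For $|r|<1$ use
$$Q_r(r+v)=v^3+(4r+2)v^2+5(1+r)^2v+2(1+r)^2(4+r).$$
For $r\ge-\frac12$ this cubic has no positive root. For $r<-\frac12$ it has exactly one negative root, and any positive root satisfies $v<-(4r+2)<1-r$. Its discriminant is
$$-16(1+r)^2(r^3+5r^2+75r+59).$$
So positivity holds exactly when $r>\eta$, in agreement with [J4, Thm. 4]. By (F4), the universal cover is (C).

### Two regular endpoints

Now $M=M_0$. The sets $\Sigma_i=\{z=z_i\}$ make up the zero set of $K$. They are closed oriented surfaces, and by (15) and (16) the circle generated by $K$ acts on their normal planes with weight one.

Since $|dz|^2=G(z)$, the level sets of $z$ are the distance tubes about $\Sigma_1$. The gradient flow identifies $M\setminus(\Sigma_1\cup\Sigma_2)$ with the product of $(z_1,z_2)$ and the unit normal bundle of $\Sigma_1$. So (2) holds globally. Lemma 7 applies with $c=2/d$.

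**Suppose $s=0$.** Then $n=1$, $\varepsilon=-1$, $z_2=r$, $u=1-r^2$ and $c=1/r$. The equations (10) become
$$2\alpha u=-2c-(4-u)\delta,\qquad\delta=-\frac{2(\kappa+4/r)}{15+10r^2-r^4}.$$
Substitution gives the function $G$ of (R1). The omitted Einstein case is $\alpha=0$.

For $|z|\le r$ the variable $t$ ranges over $[0,r^2]$, where $t(5+r^2-2t)$ is nonnegative and increasing. So $G>0$ on $(-r,r)$ exactly when $G(0)>0$. This is (3).

**Suppose $s>0$.** The first equation in (10) becomes
$$(u^2-s^2n^2)(\delta-6\alpha n^2)=0.$$
So $\delta=6\alpha n^2$. Then $c=2\alpha(s^2+p-5n^2)=2\alpha L$, and the second equation in (10) gives $\varepsilon\kappa=\alpha E$.

The sign of $L$ is $\varepsilon$, and $E>0$ since $p>-n^2$. Hence $\alpha=1/(dL)$, the function $G$ is as in (R2), and $\kappa=E/(d|L|)>0$. In particular $\Sigma=S^2$. If $n=0$, the circle bundle is trivial.

If $n=1$, the degree is $k=4/\kappa$. Put $\rho=|p-1|/d$ and $\tau=\varepsilon d$. Then $\tau>-2$. Also $\rho>1$, because $(p-1)^2-d^2=(z_1^2-1)(z_2^2-1)>0$. In these variables,
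$$k=\frac{4(5\rho+\tau)}{5\rho^2+5+2\rho\tau}.$$
Three times the denominator minus the numerator exceeds $15\rho^2-32\rho+23>0$. So $k\in\{1,2\}$. These two values correspond to the curves
$$5(\rho^2-4\rho+1)+2(\rho-2)\tau=0\qquad\text{and}\qquad2\tau=-5(\rho-1).$$

Finally, we show that $G>0$ on $(z_1,z_2)$ automatically. We need
$$R:=2L\Delta+q\,(z^2+2sz+5n^2)>0.$$

*If $\varepsilon=-1$:* the numbers $X=\frac{z-z_1}{1+z}$ and $Y=\frac{z_2-z}{1-z}$ lie in $(0,1)$, and $d=X(1+z)+Y(1-z)\ge2XY$. So $-q\le\frac d2(1-z^2)$. Also $|L|=d(5\rho-d)>3d$ and $z^2+2sz+5<10$. Hence $R>d(1-z^2)>0$.

*If $\varepsilon=1$:* since $z-z_1<z-n$, we have $R\ge(z-n)\Phi(z)$, where
$$\Phi=2L(z+n)-(z_2-z)(z^2+2sz+5n^2).$$
For $z\ge z_1>n$,
$$\Phi'=2sz_1+2p-5n^2+3z^2+(4s-2z_2)z>0.$$
Also $L\ge d(d+5z_1)$, so
$$\Phi(z_1)\ge d\,(5z_1^2+10nz_1+2dn-5n^2)>0.$$

Thus the solutions with two regular endpoints are exactly (R1) and (R2). In (C), (R1) and (R2) we have $\deg P=3$, so the Ricci eigenvalues (6) are nonconstant. This completes the proof of the Theorem. ∎

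## 7. Proof of the Corollary

Orient $M$ by its complex structure, and let $\omega$ be the lifted fundamental form. In the second case of Proposition 3, $\psi_+=\pm f_+\omega$ on the connected set $\widetilde M_0$, with constant sign. Deck transformations preserve $\omega$, hence $\psi$. So §§5–6 apply to $M$ itself.

The sphere $S^4$ has no almost complex structure, so (S) cannot occur. Every self-map of $\mathbb{CP}^2$ has a fixed point, so in case (C) the manifold $M$ is $\mathbb{CP}^2$. In cases (R1) and (R2), §6 identifies $M$ globally with the model.

In the first case of Proposition 3 the universal cover is (K), on which $\mathrm{Ric}_0$ has no zeros [J2; J4, Prop. 1]. Deck transformations preserve $\omega$ and Ric, hence both $\omega_+$ and $\omega_-$. So $M$ itself is Kähler, and (F3) applies.

On (R1) and (R2) the Ricci eigenplanes are globally defined and oriented, so these models are bi-Hermitian by Lemma 2. The same is true of (K) [J2]. The models (C) are Hermitian with $J$-invariant Ricci tensor [J4, Thm. 4]. They are not bi-Hermitian, because $\mathbb{CP}^2$ has no almost complex structure of the opposite orientation. ∎
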